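\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\newcommand{\jap}[1]{\langle #1\rangle}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Real}{Re}

\title{Sharp rates for the rigid lid limit in shallow water over a flat bottom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

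\begin{abstract}
We determine the exact rates of convergence in the rigid lid limit for the classical Boussinesq system and the Green--Naghdi equations, in terms of both the Froude number $\eps$ and the shallowness parameter $\mu$. Set $\delta=\min(1,\eps/\mu)$. Over a bounded set of Sobolev solutions, the largest $L^2$ distance between the wave part and its linear approximation is of order $\delta^{1/2}$ in dimension one and $\eps^{3/4}+\eps^{1/4}\delta^{7/12}$ in dimension two. The rotational part converges to the incompressible Euler flow at the exact rate $\eps\sqrt{\ln(1/\eps)}$, for every $\mu$. We also find the exact rates in Strichartz norms. These results improve the estimates of Melinand.
\end{abstract}

\maketitle

\section{Introduction}

The models studied here describe a fluid layer of depth $1+\eps\zeta$ and horizontal velocity $V$ over the flat bottom $\R^n$, with $n=1$ or $2$. On the time scale of the currents they take the form
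\[
\eps\partial_tU+\mathcal L_\mu U=\eps F(U),\qquad U=(\zeta,V).
\]
The Froude number $\eps$ and the shallowness parameter $\mu$ lie in $(0,1]$, the operator $\mathcal L_\mu$ generates weakly dispersive waves, and $F$ is nonlinear. In the rigid lid limit $\eps\to0$ the solution is expected to split in two. The \emph{wave part}, made of $\zeta$ and the gradient part of $V$, follows the linear flow and escapes to infinity. The \emph{rotational part} of $V$ follows the incompressible Euler equations.

Our aim is to find the exact size of the error in this description. The rigid lid approximation underlies the lake models of \cite{CHL}. It was justified for the shallow water equations in \cite{BM} and studied for water waves in \cite{MG}. For Boussinesq and Green--Naghdi systems, the best rates we know of are those of Melinand \cite{Mel}, who applies Strichartz estimates to the Duhamel formula. With $\delta=\min(1,\eps/\mu)$, his results and ours compare as follows for the classical Boussinesq system.
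\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llcc}
error & norm & upper bound in \cite{Mel} & exact order\\ \hline
wave part, $n=1$ & $L^\infty_tL^2_x$ & $\delta^{1/4}$ & $\delta^{1/2}$\\
wave part, $n=1$ & $L^4_tL^\infty_x$ & $\delta^{1/2}$ & $\delta^{2/3}$\\
wave part, $n=2$ & $L^\infty_tL^2_x$ & $(\eps\delta)^{1/4}$ & $\eps^{3/4}+\eps^{1/4}\delta^{7/12}$\\
wave part, $n=2$ & $L^2_tL^\infty_x$ & $(\eps\delta)^{1/2}$ & $\eps+\eps^{1/2}\delta^{5/6}$\\
rotational part, $n=2$ & $L^\infty_tL^2_x$ & $(\eps\delta)^{1/4}$ & $\eps\sqrt{\ln(1/\eps)}$
\end{tabular}
\end{center}
We have omitted logarithmic factors from the two-dimensional bounds of \cite{Mel}. Our upper bounds use the same Sobolev regularity as his. The last column is also exact for the Green--Naghdi equations.

``Exact order'' refers to the supremum of the error over a bounded set of solutions, which is the quantity estimated in \cite{Mel}. In particular the data in our lower bounds depend on $\eps$ and $\mu$. We do not track the dependence of the constants on the size of the solutions or on the length of the time interval. Two questions are left open. For $n=2$ and $\mu\gg\eps$, we do not find the exact order of the wave error in $L^q_tL^r_x$ when $\frac1q+\frac1r<\frac12$. For general $abcd$ systems, we only bound the error on the rotational part.

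The problem is a dispersive version of the low Mach number limit, for which the decay of acoustic waves has been used since Ukai \cite{Ukai}; see also \cite{DH,HS}. We use the oscillation of the nonlinear terms as well as their decay. For wave--wave interactions we estimate the resonance function and apply the Cauchy--Schwarz inequality, as in the theory of the KdV and KP-II equations \cite{Bou,Tao}. Normal forms \cite{Sha} were applied to Boussinesq systems in \cite{SX}. For wave--current interactions we use smoothing estimates derived from the Stein--Tomas theorem, in the spirit of \cite{RV}, and an embedding from \cite{HHK}. For the rotational part we follow an idea of Cheng \cite{Che}, who integrated the fast component in time and obtained the rate $\eps$ for the compressible Euler equations in a bounded domain. His proof uses the Poincar\'e inequality. We replace it by a low frequency analogue of the Brezis--Gallou\"et inequality \cite{BG}, and show that the resulting logarithm is really present in the plane. The lower bounds come from the second Picard iterate on suitable wave packets, a device familiar from ill-posedness results such as \cite{MST}.

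Sections \ref{s:1d} and \ref{s:2d} treat the classical Boussinesq system in dimensions one and two. Section \ref{s:abcd} deals with the $abcd$ systems and Section \ref{s:GN} with the Green--Naghdi equations. The bilinear estimates are proved in Appendix \ref{s:bil} and the linear ones in Appendix \ref{s:disp}.

\subsection*{Notations}
\begin{itemize}
\item We set $\delta=\min(1,\eps/\mu)\in[\eps,1]$ and $\ell=\ln(e/\eps)$. For $r\in[2,\infty]$ we set $\kappa=\frac12-\frac1r$. We write $\jap y=(1+|y|^2)^{1/2}$ and $y_*=\min(y,1)$.

\item A time $T>0$ is fixed, and time norms are taken on $(0,T)$. The constants implied by $\lesssim$ and $O(\cdot)$ depend at most on $T$. We denote by $\cS^s(M)$ the set of solutions $U\in\mathcal C([0,T];H^s(\R^n))$ of the model under study such that $\|U\|_{L^\infty_tH^s}\le M$.

\item The Fourier transform is unitary, $D=-i\nabla$, $\QQ=\nabla\Delta^{-1}\nabla\cdot{}$ and $\PP=1-\QQ$. In the plane, $V^\perp=(-V_2,V_1)$ and $\curl V=\partial_1V_2-\partial_2V_1$.

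\item We use the same letter for a symbol and its Fourier multiplier, and set
\[
\Lambda(\xi)=\sqrt{1+\tfrac\mu3|\xi|^2},\qquad \omega(\xi)=\frac{|\xi|}{\Lambda(\xi)},\qquad \Theta(\xi)=\frac{\xi}{|\xi|\Lambda(\xi)}.
\]
As a function of $y=|\xi|$, the phase satisfies $\omega'=\Lambda^{-3}$, $\omega''=-\mu y\Lambda^{-5}$ and $|\omega-y|\le\mu y^3$. We put $S(t)=e^{-it\omega/\eps}$ and $\cD F(t)=\int_0^tS(t-s)F(s)\,ds$.

\item To a real pair $(\zeta,V)$ we associate
\[
u=\zeta+\Lambda\tfrac{D}{|D|}\cdot V,\qquad\text{so that}\qquad(\zeta,\QQ V)=\cI u:=\Real\,(u,\Theta u).
\]
Every complex function $u$ arises in this way. If $u_0$ corresponds to the initial datum, then $\cI S(t)u_0$ solves the linearized system with datum $(\zeta_0,\QQ V_0)$. It is the corrector used in \cite{Mel}. The \emph{wave error} is
\[
E=(\zeta,\QQ V)-\cI S(t)u_0.
\]

\item We measure waves and currents with the norms
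\[
\|u\|_{\cA^s}=\|u(0)\|_{H^s}+\|\partial_tu+\tfrac i\eps\omega u\|_{L^1_tH^s},\qquad
\|w\|_{\cB^s}=\|w(0)\|_{H^s}+\|\partial_tw\|_{L^1_tH^s}.
\]
By Duhamel's formula, $u$ is a superposition of truncated free waves $\one_{t\ge\tau}S(t)f_\tau$ whose total $H^s$ mass is at most $\|u\|_{\cA^s}$. We write $u^+=u$ and $u^-=\bar u$.

\item We set $B_m(f,g)(x)=(2\pi)^{-n}\iint e^{ix\cdot(\xi+\eta)}m(\xi,\eta)\hat f(\xi)\hat g(\eta)\,d\xi d\eta$. The symbol $m$ is \emph{of order $j$} if $|m(\xi,\eta)|\lesssim|\xi+\eta|\,(1+|\xi|+|\eta|)^j$.
\end{itemize}

\section{The classical 1D Boussinesq system}\label{s:1d}

We write the system in vector notation, since it is used again in the next section:
\begin{equation}\label{B}
\left\{
\begin{aligned}
&\eps\partial_t\zeta+\nabla\cdot\big((1+\eps\zeta)V\big)=0,\\
&\eps\big(1-\tfrac\mu3\nabla\nabla\cdot\big)\partial_tV+\nabla\zeta+\eps(V\cdot\nabla)V=0.
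\end{aligned}
\right.
\end{equation}
Let $v=\QQ V$, so that $\zeta=\frac12(u+\bar u)$ and $v=\frac12\Theta(u-\bar u)$. When $n=1$ we have $V=v$, and \eqref{B} becomes
\begin{equation}\label{u1}
\partial_tu+\tfrac i\eps\omega u=\cN_1(u):=-\nabla\cdot(\zeta v)-\tfrac i2\,\omega\,|v|^2.
\end{equation}
In both dimensions $\cN_1(u)=\sum_{\pm,\pm}B_{m_{\pm\pm}}(u^\pm,u^\pm)$ with symbols of order $0$, and we may take
\begin{equation}\label{mpp}
8i\,m_{++}(\xi,\eta)=(\xi+\eta)\cdot\big(\Theta(\xi)+\Theta(\eta)\big)+\omega(\xi+\eta)\,\Theta(\xi)\cdot\Theta(\eta).
\end{equation}

\begin{theorem}\label{t:1d}
Let $n=1$ and $M,T>0$. There are $c,C>0$, depending only on $M$ and $T$, such that for all $\eps,\mu\in(0,1]$, $q\in[1,\infty]$ and $r\in[2,\infty]$, the solutions of \eqref{B} satisfy
\[
c\,\delta^{\frac12+\beta}\le\sup_{U\in\cS^3(M)}\|E\|_{L^q_tL^r_x}\le C\,\delta^{\frac12+\beta},
\qquad\text{where }\beta=\min\Big(\frac1q,\frac\kappa3\Big).
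\]
\end{theorem}

\begin{remark}
Theorem 2.1 of \cite{Mel} gives the exponent $\frac14+\frac\kappa2$ on the line $\frac1q=\frac\kappa2$, and $\frac16+\frac\kappa3$ on the line $\frac1q=\frac\kappa3$. On both lines the true exponent is $\frac12+\frac\kappa3$. The lower bound also shows that the linear corrector is uniformly accurate if and only if $\eps/\mu\to0$.
\end{remark}

\subsection{Local existence}

The lower bounds require solutions with small data.

\begin{lemma}\label{l:exist}
Let $s=3$ if $n=1$ and $s=6$ if $n=2$. If $\gamma$ is small enough in terms of $T$, every datum with $\|U_0\|_{H^{s+1}}\le\gamma$ generates a solution of \eqref{B} in $\cS^s(C\gamma)$, where $C$ is absolute.
\end{lemma}

\begin{proof}
By \cite[Propositions 2.4 and 3.5]{Mel} there are $A_0,T_0,M_0>0$ with the following property. For all $\eps,\mu\in(0,1]$, data of size at most $A_0$ in $H^{s+1}$ generate solutions on $[0,T_0]$ that are bounded by $M_0$ in $H^s$. If $U$ solves \eqref{B} with parameter $\lambda\eps$, then $\lambda U(\lambda t)$ solves it with parameter $\eps$. Take $\lambda=\gamma/A_0\le\min(1,T_0/T)$.
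\end{proof}

\subsection{Dispersive estimates}

It is shown in \cite[Section 2.2]{Mel} that
\[
\|S(t)f\|_{L^6_tL^\infty_x}\lesssim(\eps/\mu)^{1/6}\|\Lambda^{5/6}f\|_{L^2}.
\]
Together with the Sobolev embedding, this gives $\|S(t)f\|_{L^6_tL^\infty_x}\lesssim\delta^{1/6}\|f\|_{H^1}$. Let $\vartheta=6\beta=\min(6/q,2\kappa)$. Since $\|f\|_{L^r}\lesssim\|f\|_{L^\infty}^\vartheta\|f\|_{H^1}^{1-\vartheta}$ and $\vartheta q\le6$, we obtain
\begin{equation}\label{str1}
\|S(t)f\|_{L^q_tL^r_x}\lesssim\delta^\beta\|f\|_{H^1}.
\end{equation}
We insert \eqref{str1} and Lemma \ref{l:I} in Proposition \ref{p:bil}. For $m$ of order $j\in\{0,1\}$ and any signs, this yields
\begin{equation}\label{bil1}
\|\cD B_m(u_1^\pm,u_2^\pm)\|_{L^q_tL^r_x}\lesssim\delta^{\frac12+\beta}\|u_1\|_{\cA^{2+j}}\|u_2\|_{\cA^{2+j}}.
\end{equation}

The next lemma provides reverse inequalities in both dimensions.

\begin{lemma}\label{l:packet}
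Let $t_0\in[0,T]$ and $\sigma\in\{0,1\}$. Let $A$ and $B$ be subsets of the unit ball of $\R^n$ with positive measure. Assume that $A+B$ lies in a box of measure $\lesssim|A|$ and in an annulus $\{N\le|\xi|\le8N\}$ with $N\le1$. Define
\[
\hat f=|A|^{-\frac12}e^{it_0\omega/\eps}\one_A,\qquad \hat g=|B|^{-\frac12}e^{i\sigma t_0\omega/\eps}\one_B,\qquad h=\cD B_m\big(S(t)f,S(\sigma t)g\big),
\]
and $\Phi=\omega(\xi+\eta)-\omega(\xi)-\sigma\omega(\eta)$.

(i) Assume that $im\ge m_0>0$ and $T|\Phi|\le\eps/2$ on $A\times B$. Let $t\in[0,T]$ be such that $|t-t_0|\,|\omega(\xi)-c_0-c_1\xi_1|\le\eps/2$ on $A+B$, for some $c_0,c_1\in\R$. Then
\[
\|h(t)\|_{L^r}\gtrsim t\,m_0\,|B|^{\frac12}|A|^\kappa.
\]

(ii) If $h$ is a Fourier coefficient of a family $e_\alpha$ indexed by $\alpha$ in a torus, then $\|h\|_{L^q_tL^r_x}\lesssim\sup_\alpha\|\cI e_\alpha\|_{L^q_tL^r_x}$.
\end{lemma}

\begin{proof}
We have
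\[
h(t,x)=\frac{(2\pi)^{-n}}{|A|^{\frac12}|B|^{\frac12}}\int_0^t\!\int_A\int_B m\,e^{ix\cdot(\xi+\eta)-i\frac{t-t_0}\eps\omega(\xi+\eta)+i\frac{s-t_0}\eps\Phi}\,d\eta\,d\xi\,ds.
\]
At the point $x=c_1\frac{t-t_0}\eps e_1$ the phase stays within $1$ of a constant. Hence $\|h(t)\|_{L^\infty}\gtrsim tm_0|A|^{1/2}|B|^{1/2}$. Bernstein's inequality for a box gives $\|h(t)\|_{L^\infty}\lesssim|A|^{1/r}\|h(t)\|_{L^r}$, and (i) follows.

Let $\Pi$ be a smooth cutoff to $|\xi|\sim N$ that equals $1$ on the annulus. The kernels of $\Pi$ and $\Pi\Lambda D/|D|$ are bounded in $L^1$, uniformly in $N,\mu\le1$. Since $e=\Real e+\Lambda\frac D{|D|}\cdot\Real\Theta e$, we get
\begin{equation}\label{Pi}
\|\Pi e\|_{L^r}\lesssim\|\cI e\|_{L^r}.
\end{equation}
As $h=\Pi h$ is an average of unimodular multiples of the $\Pi e_\alpha$, this proves (ii).
\end{proof}

\subsection{Proof of Theorem \ref{t:1d}}\label{ss:proof1}

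If $U\in\cS^3(M)$, then $\|u_0\|_{H^2}\lesssim M$ and $\|\cN_1(u)\|_{H^2}\lesssim M^2$. Therefore
\begin{equation}\label{A2}
\|u\|_{\cA^2}\lesssim M+M^2,\qquad\|u-S(t)u_0\|_{\cA^2}\lesssim M^2.
\end{equation}
We have $E=\cI\cD\cN_1(u)$, and multiplication by $\Theta(\xi+\eta)$ preserves the order of a symbol. The upper bound thus follows from \eqref{bil1}.

For the lower bound, let $\|U_0\|_{H^4}\lesssim1$ and $e_2=\cD\cN_1(S(t)u_0)$. Consider the solution with datum $\gamma U_0$ given by Lemma \ref{l:exist}. By bilinearity, \eqref{bil1} and \eqref{A2},
\[
\|E-\gamma^2\cI e_2\|_{L^q_tL^r_x}\lesssim\gamma^3\delta^{\frac12+\beta}.
\]
It is therefore enough to find $U_0$ with $\|\cI e_2\|_{L^q_tL^r_x}\gtrsim\delta^{1/2+\beta}$, and then to fix $\gamma$ small in terms of $M$ and $T$.

We take $u_0=e^{i\alpha_1}f+e^{i\alpha_2}g$, with $f,g$ as in Lemma \ref{l:packet} and $\sigma=1$. The coefficient of $e^{i(\alpha_1+\alpha_2)}$ in $e_2$ is $2h$, with $m=m_{++}$. By Lemma \ref{l:packet}(ii), we only have to bound $h$ from below. Note that $im_{++}\gtrsim\xi+\eta$ for $\xi,\eta\in(0,1)$, by \eqref{mpp}. We apply Lemma \ref{l:packet}(i) with $c_0=0$ and $c_1=1$ in two ways. In both, $\nu>0$ is a small constant depending on $T$.

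\emph{Two long waves.} Let $t_0=0$ and $A=B=[\nu\delta^{1/3},2\nu\delta^{1/3}]$. Since $\mu\delta\le\eps$, we have $|\omega(\xi)-\xi|\lesssim\nu^3\eps$ on $A$ and on $A+B$. The lemma applies for all $t$, with $m_0\gtrsim\delta^{1/3}$. It gives $\|h(t)\|_{L^r}\gtrsim t\,\delta^{1/2+\kappa/3}$.

\emph{A focusing wave and a very long wave.} Let $t_0=T$, $A=[\nu,2\nu]$ and $B=[0,\nu\delta]$. Then
\[
|\Phi|\le\int_0^\eta|\omega'(\xi+y)-\omega'(y)|\,dy\lesssim\nu^3\mu\delta\le\nu^3\eps.
\]
Also $|t-T|\,|\omega(\xi)-\xi|\lesssim\nu^3\eps$ on $A+B$ when $T-t\le\delta T/2$. At these times $\|h(t)\|_{L^r}\gtrsim\delta^{1/2}$, so $\|h\|_{L^q_tL^r_x}\gtrsim\delta^{1/2+1/q}$.

The larger of the two lower bounds is $\delta^{1/2+\beta}$. \qed

\section{The classical 2D Boussinesq system}\label{s:2d}

Let $n=2$. We split $V=v+w$ with $w=\PP V$, and set $\Omega=\curl w$. Using $(V\cdot\nabla)V=\frac12\nabla|V|^2+\Omega V^\perp$, we rewrite \eqref{B} as
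\begin{align}
&\partial_tu+\tfrac i\eps\omega u=\cN_1(u)+\cN_2(u,w)+\cN_3(w),\label{u2}\\
&\partial_tw+\PP(\Omega V^\perp)=0.\label{w2}
\end{align}
Here $\cN_1$ is as in \eqref{u1}, and
\[
\cN_2=-w\cdot\nabla\zeta-\Theta\cdot\big((w\cdot\nabla)v+(v\cdot\nabla)w\big),\qquad
\cN_3=-i\omega\,p(w),\qquad p(w)=\sum_{j,k}\frac{D_jD_k}{|D|^2}(w_jw_k).
\]
We denote by $\tilde V$ the solution of the incompressible Euler equations
\begin{equation}\label{Euler}
\partial_t\tilde V+\PP\big((\tilde V\cdot\nabla)\tilde V\big)=0,\qquad\tilde V(0)=\PP V_0.
\end{equation}
It is global, keeps the Sobolev regularity of its datum and conserves the $L^2$ norm \cite{MB}. Finally we set
\[
\rho_r=\eps+\Big(\eps^{\frac34}+\eps^{\frac14}\delta^{\frac7{12}}\Big)(\eps\delta)^{\frac\kappa2}.
\]

\begin{theorem}\label{t:wave}
Let $n=2$ and $M,T>0$. There are $c,C,\eps_0>0$, depending only on $M$ and $T$, such that the following holds for all $\eps,\mu\in(0,1]$, $q\in[1,\infty]$ and $r\in[2,\infty]$ with $\frac1q+\frac1r\ge\frac12$. Every solution $U\in\cS^6(M)$ of \eqref{B} satisfies
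\[
\|E\|_{L^q_tL^r_x}\le C\rho_r\qquad\text{and}\qquad\|E\|_{L^\infty_tL^r_x}\le C\eps^{\frac14+\frac\kappa2}.
\]
If $\eps\le\eps_0$, some $U\in\cS^6(M)$ satisfies $\|E\|_{L^1_tL^r_x}\ge c\rho_r$.
\end{theorem}

\begin{remark}
In $L^\infty_tL^2_x$ the exact order has three regimes:
\[
\eps^{\frac14}\ \text{ if }\mu\le\eps,\qquad\eps^{\frac56}\mu^{-\frac7{12}}\ \text{ if }\eps\le\mu\le\eps^{\frac17},\qquad\eps^{\frac34}\ \text{ if }\mu\ge\eps^{\frac17}.
\]
The first bound of the theorem covers the range of \cite[Theorem 3.1]{Mel}. The second extends the bound on $E$ in \cite[Theorem 3.3]{Mel} from $q=2/\kappa$ to $q=\infty$. When $\mu\le\eps$ we have $\rho_r\ge\eps^{1/4+\kappa/2}$, so the second bound is then optimal in every $L^q_tL^r_x$. In particular it is the best bound that is uniform in $\mu$.
\end{remark}

\begin{theorem}\label{t:rot}
Let $n=2$ and $M,T>0$. There are $c,C,\eps_0>0$, depending only on $M$ and $T$, such that for all $\eps,\mu\in(0,1]$ every solution $U\in\cS^6(M)$ of \eqref{B} satisfies
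\[
\|\PP V-\tilde V\|_{L^\infty_tL^2_x}\le C\,\eps\sqrt{\ln(e/\eps)}.
\]
If $\eps\le\eps_0$, then for every $\mu$ some $U\in\cS^6(M)$ satisfies $\|\PP V-\tilde V\|_{L^\infty_tL^2_x}\ge c\,\eps\sqrt{\ln(e/\eps)}$.
\end{theorem}

\subsection{Dispersive estimates}

We use two Strichartz estimates from \cite[Section 3.2]{Mel}:
\begin{equation}\label{str4}
\|S(t)f\|_{L^4_tL^\infty_x}\lesssim\eps^{\frac14}\|f\|_{H^{3/2}},\qquad
\|S(t)f\|_{L^3_tL^6_x}\lesssim(\eps/\sqrt\mu)^{\frac13}\|\Lambda^{\frac43}f\|_{L^2}.
\end{equation}
Interpolating the first with the conservation of the $L^2$ norm gives the constant $\eps^{1/6}$ in $L^6_tL^6_x$. Using this when $\mu\le\eps$, and the second estimate otherwise, we get
\begin{equation}\label{str3}
\|S(t)f\|_{L^3_tL^6_x}\lesssim(\eps\delta)^{\frac16}\|f\|_{H^{3/2}}.
\end{equation}
Define the weight
\begin{equation}\label{weight}
\varrho(y)=\max\big(1,y_*\,\delta^{-\frac13}\big)^{\frac14}.
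\end{equation}
In Appendix \ref{s:disp} we prove that
\begin{gather}
\|S(t)f\|_{L^2_tL^\infty_x}\lesssim(\eps\delta)^{\frac14}\|\varrho(|D|)f\|_{H^2},\label{str2}\\
\|S(t)f\|_{L^{10/3}_xL^2_t}\lesssim\eps^{\frac3{10}}\|f\|_{H^1},\qquad\|S(t)f\|_{L^5_xL^2_t}\lesssim\eps^{\frac9{20}}\|f\|_{H^{3/2}}.\label{kato}
\end{gather}
The three kinds of interaction in \eqref{u2} can now be estimated.

\begin{proposition}\label{p:three}
Let $\frac1q\ge\kappa$. Let $b_1,b_2$ be Fourier multipliers with symbols bounded by $1$, and let $w,w'$ be scalar functions.

(a) If $m$ is of order $1$ and $\|u_1\|_{\cA^4},\|u_2\|_{\cA^4}\le1$, then $e=\cD B_m(u_1^\pm,u_2^\pm)$ satisfies
\[
\|e\|_{L^q_tL^r_x}\lesssim\eps^{\frac14}\delta^{\frac7{12}}(\eps\delta)^{\frac\kappa2},\qquad\|e\|_{L^\infty_tL^r_x}\lesssim\eps^{\frac14+\frac\kappa2}.
\]

(b) If $|\alpha|+|\alpha'|\le1$ and $\|u\|_{\cA^5},\|w\|_{\cB^4}\le1$, then $e=\cD\,b_1\big(\partial^\alpha w\;\partial^{\alpha'}b_2u^\pm\big)$ satisfies
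\[
\|e\|_{L^q_tL^r_x}\lesssim\rho_r,\qquad\|e\|_{L^\infty_tH^{3/2}}\lesssim\eps^{\frac34}.
\]

(c) If $\|w\|_{\cB^2},\|w'\|_{\cB^2}\le1$, then $\|\cD\,\omega b_1(ww')\|_{L^\infty_tH^2}\lesssim\eps$.
\end{proposition}

\begin{proof}
By H\"older's inequality in time we may assume that $\frac1q=\kappa$.

(a) Apply Proposition \ref{p:bil} and Lemma \ref{l:I}, first with the conservation of the $L^2$ norm and then with \eqref{str2}. In the second case the weights $\varrho$ cancel. We obtain
\[
\|e\|_{L^\infty_tL^2_x}\lesssim\eps^{\frac14}\delta^{\frac7{12}},\qquad\|e\|_{L^2_tL^\infty_x}\lesssim\eps^{\frac14}\delta^{\frac7{12}}(\eps\delta)^{\frac14}.
\]
Proposition \ref{p:bil} also gives $\|e\|_{L^\infty_{t,x}}\lesssim\eps^{1/2}$. Both claims follow by H\"older's inequality.

(b) Let $F=\partial^\alpha w\;\partial^{\alpha'}b_2u^\pm$. The derivatives of $w$ of order at most $4$ are bounded in $L^2_xL^\infty_t$, by the definition of $\cB^4$. Those of $b_2u^\pm$ are $O(\eps^{3/10})$ in $L^{10/3}_xL^2_t$, by \eqref{kato} and superposition. Hence
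\[
\|\partial^{\alpha''}F\|_{L^{5/4}_xL^2_t}\lesssim\eps^{\frac3{10}}\qquad\text{for }|\alpha''|\le3.
\]
Write $e=S(t)\phi(t)$, where $\phi(t)=\int_0^tS(-s)b_1F(s)\,ds$. The dual of the second estimate in \eqref{kato} shows that for $t<t'$,
\[
\|\phi(t')-\phi(t)\|_{H^{3/2}}\lesssim\eps^{\frac9{20}}\sum_{|\alpha''|\le3}\|\partial^{\alpha''}F\|_{L^{5/4}_xL^2_t(t,t')}.
\]
Since $\frac54\le2$, Minkowski's inequality gives, for every partition $(t_k)$ of $[0,T]$,
\[
\Big(\sum_k\|\phi(t_{k+1})-\phi(t_k)\|_{H^{3/2}}^2\Big)^{\frac12}\lesssim\eps^{\frac9{20}+\frac3{10}}=\eps^{\frac34}.
\]
In particular $\|e\|_{L^\infty_tH^{3/2}}\lesssim\eps^{3/4}$.

We now use the embedding $V^2_{-,rc}\subset U^p$, valid for $2<p<\infty$ \cite[Section 2]{HHK}. It states that a continuous Hilbert space valued path starting at $0$, whose $2$-variation is at most $1$, is a sum $\sum_l\phi_l$ of step functions such that the $\ell^p$ norms of the lists of values of the $\phi_l$ have sum at most $C_p$. Apply \eqref{str3} and \eqref{str4} on each step, with $p=3$ and $p=4$ respectively. This gives
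\[
\|e\|_{L^3_tL^6_x}\lesssim\eps^{\frac34}(\eps\delta)^{\frac16},\qquad\|e\|_{L^4_tL^\infty_x}\lesssim\eps.
\]
If $r\le6$, interpolation with $L^\infty_tL^2_x$ yields $\|e\|_{L^q_tL^r_x}\lesssim\eps^{3/4}(\eps\delta)^{\kappa/2}\le\rho_r$. If $r\ge6$, then $q\le3$ and $\|e\|_{L^q_tL^r_x}\lesssim\eps+\eps^{11/12}\delta^{1/6}$. We conclude by noting that
\[
\eps^{\frac{11}{12}}\delta^{\frac16}\le\eps^{\frac45}\big(\eps^{\frac12}\delta^{\frac56}\big)^{\frac15}\le\eps+\eps^{\frac12}\delta^{\frac56}\le\rho_r.
\]

(c) An integration by parts in time gives, for any function $p$,
\begin{equation}\label{ipp}
\cD(i\omega p)=\eps\big(p(t)-S(t)p(0)-\cD\partial_tp\big).
\end{equation}
We apply this to $p=b_1(ww')$ and use that $H^2$ is an algebra.
\end{proof}

\subsection{Proof of Theorem \ref{t:wave}}\label{ss:proof2}

If $U\in\cS^6(M)$, then $\|u_0\|_{H^5}\lesssim M$, and the nonlinear terms in \eqref{u2} and \eqref{w2} are $O(M^2)$ in $H^5$. Thus
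\begin{equation}\label{A5}
\|u\|_{\cA^5}+\|w\|_{\cB^5}\lesssim M+M^2,\qquad\|u-S(t)u_0\|_{\cA^5}+\|w-w(0)\|_{\cB^5}\lesssim M^2.
\end{equation}
We have $E=\cI\cD(\cN_1+\cN_2+\cN_3)$. The three terms, with or without the factor $\Theta$, are covered by parts (a), (b) and (c) of Proposition \ref{p:three}. Since $H^{3/2}\subset L^r$ and $\frac14+\frac\kappa2\le\frac12$, both upper bounds follow.

For the lower bound, let $\|U_0\|_{H^7}\lesssim1$, $w_0=\PP V_0$ and
\[
e_2=\cD\big(\cN_1(S(t)u_0)+\cN_2(S(t)u_0,w_0)+\cN_3(w_0)\big).
\]
By bilinearity, Proposition \ref{p:three} and \eqref{A5}, the solution with datum $\gamma U_0$ satisfies
\begin{equation}\label{picard}
\|E-\gamma^2\cI e_2\|_{L^1_tL^r_x}\lesssim\gamma^3\rho_r.
\end{equation}
For each of the three terms of $\rho_r$ we give a datum for which $\|\cI e_2\|_{L^1_tL^r_x}$ is bounded below by a constant times that term. Choosing the largest term and a small $\gamma$ then finishes the proof. Again $\nu$ is a small constant depending on $T$.

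\emph{Two long waves.} Take $w_0=0$ and $u_0=e^{i\alpha_1}f+e^{i\alpha_2}g$ as in Subsection \ref{ss:proof1}, with $t_0=0$, $\sigma=1$ and
\[
A=B=\big\{\nu\delta^{\frac13}\le\xi_1\le2\nu\delta^{\frac13},\ |\xi_2|\le\nu^2\eps^{\frac12}\delta^{\frac16}\big\}.
\]
Since $\eps\le\delta$, we have $|\xi_2|\le\nu\xi_1$ on $A$. So $im_{++}\gtrsim\nu\delta^{1/3}$ by \eqref{mpp}. On $A$ and on $A+B$,
\[
|\omega(\xi)-\xi_1|\lesssim\mu|\xi|^3+\xi_2^2/\xi_1\lesssim\nu^3\eps.
\]
As $|A|=2\nu^3(\eps\delta)^{1/2}$, Lemma \ref{l:packet} gives the lower bound $\delta^{1/3}(\eps\delta)^{1/4+\kappa/2}=\eps^{1/4}\delta^{7/12}(\eps\delta)^{\kappa/2}$.

\emph{A wave travelling along a jet.} Take $t_0=0$, $\sigma=0$ and
\[
A=\big\{|\xi_1-\nu|\le\nu^2\delta^{\frac12},\ |\xi_2|\le\nu^2\eps^{\frac12}\big\},\qquad
B=\big\{|\eta_1|\le\nu^3\eps,\ \nu^2\eps^{\frac12}\le|\eta_2|\le2\nu^2\eps^{\frac12}\big\}.
\]
Let $u_0=e^{i\alpha}f$ and $\hat w_0=z\hat g$, where $z(\eta)=(1,-\eta_1/\eta_2)$. The field $w_0$ is real and divergence free, and $z=e_1+O(\nu)$ on $B$. The coefficient of $e^{i\alpha}$ in $e_2$ is the function $h$ of Lemma \ref{l:packet}, with
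\[
2im=z\cdot\xi+\big(\Theta(\xi+\eta)\cdot\Theta(\xi)\big)\,z\cdot\xi+\big(\Theta(\xi+\eta)\cdot z\big)\big(\Theta(\xi)\cdot\eta\big)=2\nu+O(\nu^2).
\]
On $A$ and on $A+B$, Taylor's formula gives $\omega(\xi)=\omega(\nu)+\omega'(\nu)(\xi_1-\nu)+O(\nu^3\eps)$. In particular $|\Phi|\lesssim\nu^3\eps$. Lemma \ref{l:packet} gives the lower bound $|B|^{1/2}|A|^\kappa\gtrsim\eps^{3/4}(\eps\delta)^{\kappa/2}$.

\emph{A current without waves.} Take $u_0=0$ and a fixed nonzero divergence free Schwartz field $w_0$. Let $p=p(w_0)$. As $y\to0$, $2\pi\hat p(ye_1)$ tends to $\|w_0\cdot e_1\|_{L^2}^2>0$. We can therefore fix a cutoff $\Pi$ as in \eqref{Pi} with $\Pi p\neq0$. By \eqref{ipp} we have $e_2=-\eps(p-S(t)p)$, so that
\[
\int_0^T\Pi e_2\,dt=-\eps T\,\Pi p+O(\eps^2)\quad\text{in }H^2.
\]
By \eqref{Pi} and Bernstein's inequality, $\|\cI e_2\|_{L^1_tL^r_x}\gtrsim\eps$ for small $\eps$. \qed

\subsection{Proof of Theorem \ref{t:rot}}\label{ss:proof3}

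We begin with an inequality for functions $X$ on $\R^2$:
\begin{equation}\label{log}
\|X\|_{W^{3,\infty}}\lesssim\eps\|X\|_{L^2}+\ell^{\frac12}\|\nabla X\|_{H^4}.
\end{equation}
To prove it, split $\int\jap\xi^3|\hat X|$ over the regions $|\xi|\le\eps$, $\eps\le|\xi|\le1$ and $|\xi|\ge1$, and apply the Cauchy--Schwarz inequality on each. The middle region contributes the factor $(\int_{\eps\le|\xi|\le1}|\xi|^{-2}d\xi)^{1/2}\lesssim\ell^{1/2}$.

The next statement identifies the main part of the error. It is used again in Sections \ref{s:abcd} and \ref{s:GN}.

\begin{proposition}\label{p:rot}
Let $w,V\in\mathcal C([0,T];H^4)$ be bounded by $M$. Assume that $\nabla\cdot w=0$ and that \eqref{w2} holds with $\Omega=\curl w$. Let $\tilde V\in\mathcal C([0,T];H^3)$ solve the incompressible Euler equations, with $\|\tilde V\|_{L^2}\le M$. Set $X(t)=\int_0^t(V-w)\,ds$. Then
\[
\|w-\tilde V+\PP(\Omega X^\perp)\|_{L^\infty_tL^2_x}\lesssim e^{CMT}\Big(\|w(0)-\tilde V(0)\|_{L^2}+M^2\|X\|_{L^\infty_tW^{3,\infty}}\Big).
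\]
\end{proposition}

\begin{proof}
Let $\chi=\|X\|_{L^\infty_tW^{3,\infty}}$ and $w_1=\PP(\Omega X^\perp)$, so that $\|w_1\|_{H^3}\lesssim M\chi$ and $w_1(0)=0$. The curl of \eqref{w2} is $\partial_t\Omega=-\nabla\cdot(\Omega V)$, whence $\|\partial_t\Omega\|_{L^2}\lesssim M^2$. Since $V=w+\partial_tX$ and $\PP(\Omega w^\perp)=\PP((w\cdot\nabla)w)$,
\[
\partial_t(w+w_1)+\PP\big((w\cdot\nabla)w\big)=\PP(\partial_t\Omega\,X^\perp).
\]
The divergence free field $d=w+w_1-\tilde V$ thus solves
\[
\partial_td+\PP\big((\tilde V\cdot\nabla)d\big)=\PP\Big((\tilde V\cdot\nabla)w_1-\big((d-w_1)\cdot\nabla\big)w+\partial_t\Omega\,X^\perp\Big).
\]
The right-hand side is $O(M\|d\|_{L^2}+M^2\chi)$ in $L^2$. We take the scalar product with $d$, which cancels the transport term, and apply Gr\"onwall's inequality.
\end{proof}

For a solution of \eqref{B} we have $X=\int_0^tv\,ds$ and $\|X\|_{L^2}\le MT$. The first equation of \eqref{B} gives
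\begin{equation}\label{divX}
\nabla\cdot X=-\eps(\zeta-\zeta_0)-\eps\,\nabla\cdot\int_0^t\zeta V\,ds.
\end{equation}
As $X$ is curl free, $\|\nabla X\|_{H^4}\lesssim\eps(M+M^2)$. By \eqref{log}, $\|X\|_{W^{3,\infty}}\lesssim\eps\ell^{1/2}(M+M^2)$. The upper bound now follows from Proposition \ref{p:rot}.

For the lower bound, let $w_0$ be a fixed nonzero divergence free Schwartz field, let $\Omega_0=\curl w_0$, and define $\zeta_0$ by
\[
\hat\zeta_0(\xi)=i\,\ell^{-\frac12}\frac{\xi_1}{|\xi|^2}\one_{\eps\le|\xi|\le1}.
\]
This function is real, and $\|\zeta_0\|_{H^7}\lesssim1$. Let $(\zeta^L,v^L)=\cI S(t)\zeta_0$ and $X^L=\int_0^tv^L\,ds$. Then
\[
\hat X^L=-i\eps\frac\xi{|\xi|^2}\Big(1-\cos\frac{t\omega}\eps\Big)\hat\zeta_0,\qquad\nabla\cdot X^L=-\eps(\zeta^L-\zeta_0).
\]
Consider the solution with datum $\gamma(\zeta_0,w_0)$. By \eqref{A5}, $\|E\|_{H^5}+\|\Omega-\gamma\Omega_0\|_{L^2}\lesssim\gamma^2$. With \eqref{divX} this gives
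\[
\|X-\gamma X^L\|_{L^2}\lesssim\gamma^2,\qquad\|\nabla(X-\gamma X^L)\|_{H^4}\lesssim\eps\gamma^2.
\]
From \eqref{log} and Proposition \ref{p:rot} we deduce that
\begin{equation}\label{rotmain}
\big\|w-\tilde V+\gamma^2\PP\big(\Omega_0(X^L)^\perp\big)\big\|_{L^\infty_tL^2_x}\lesssim\gamma^3\eps\ell^{\frac12}.
\end{equation}
In polar coordinates,
\[
X^L(t,0)=\frac\eps2\,\ell^{-\frac12}\,e_1\int_\eps^1\Big(1-\cos\frac{t\omega(y)}\eps\Big)\frac{dy}y.
\]
The mean of the cosine over $t\in[0,T]$ is $O(\eps/y)$, so the mean of the integral is $\ell+O(1)$. For small $\eps$ there is therefore a time $t$ at which $X^L(t,0)=\lambda e_1$ with $\lambda\ge\frac14\eps\ell^{1/2}$. Moreover $|X^L(t,x)-X^L(t,0)|\lesssim\eps|x|$, and $\PP(\Omega_0e_1^\perp)=\partial_1w_0\ne0$. At this time,
\[
\big\|\PP\big(\Omega_0(X^L)^\perp\big)\big\|_{L^2}\ge\tfrac14\eps\ell^{\frac12}\|\partial_1w_0\|_{L^2}-O(\eps).
\]
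Taking $\eps_0$ and $\gamma$ small in \eqref{rotmain} ends the proof. \qed

\section{Other abcd Boussinesq systems}\label{s:abcd}

The upper bound in Theorem \ref{t:rot} makes no use of dispersion. It therefore extends to the family
\begin{equation}\label{abcd}
\left\{
\begin{aligned}
&\eps(1-\mu b\Delta)\partial_t\zeta+\nabla\cdot\big((1+\eps\zeta)V\big)+\mu a\Delta\nabla\cdot V=0,\\
&\eps(1-\mu d\,\nabla\nabla\cdot)\partial_tV+\nabla\zeta+\eps(V\cdot\nabla)V+\mu c\Delta\nabla\zeta=0.
\end{aligned}
\right.
\end{equation}

\begin{theorem}\label{t:abcd}
Let $n=2$, $b,d\ge0$ and $a,c\le0$. For all $\eps,\mu\in(0,1]$, every solution $U\in\cS^6(M)$ of \eqref{abcd} satisfies
\[
\|\PP V-\tilde V\|_{L^\infty_tL^2_x}\le C\,\eps\sqrt{\ln(e/\eps)},
\]
where $C$ depends only on $M$, $T$ and $b$.
\end{theorem}

The rates in \cite[Theorems 4.5 and 4.6]{Mel} depend on the degeneracy of the phase, and none is better than $\eps^{1/2}$. The case $a=b=c=d=0$ of Theorem \ref{t:abcd} is the shallow water system.

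\begin{proof}
Applying $\PP$ to the second equation gives \eqref{w2}. The first equation shows that $X=\int_0^t\QQ V\,ds$ satisfies
\[
\nabla\cdot X=-\eps(1+\mu a\Delta)^{-1}\Big((1-\mu b\Delta)(\zeta-\zeta_0)+\nabla\cdot\int_0^t\zeta V\,ds\Big).
\]
Since $a\le0$, the inverse is a contraction on $H^4$. Hence $\|\nabla X\|_{H^4}\le C\eps$, and we conclude with \eqref{log} and Proposition \ref{p:rot}.
\end{proof}

\section{The Green--Naghdi equations}\label{s:GN}

In this section $h=1+\eps\zeta$ denotes the depth, and solutions are required to satisfy $h>0$. The equations are
\begin{equation}\label{GN}
\left\{
\begin{aligned}
&\eps\partial_t\zeta+\nabla\cdot(hV)=0,\\
&\partial_tV+(V\cdot\nabla)V+\tfrac1\eps\nabla\zeta=\tfrac\mu{3h}\nabla\Big(h^3\big(\nabla\cdot\partial_tV+V\cdot\nabla\nabla\cdot V-(\nabla\cdot V)^2\big)\Big).
\end{aligned}
\right.
\end{equation}
They have the same linearization as \eqref{B}, so $E$ and $\tilde V$ are defined as before.

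\begin{theorem}\label{t:GN}
Theorem \ref{t:1d} holds for \eqref{GN} with $\cS^5(M)$ in place of $\cS^3(M)$, the lower bound being restricted to $\eps\le\eps_0(M,T)$. Theorems \ref{t:wave} and \ref{t:rot} hold for \eqref{GN} with $\cS^7(M)$ in place of $\cS^6(M)$.
\end{theorem}

For comparison, \cite[Section 5]{Mel} obtains $(\eps/\mu)^{1/6}$ in $L^\infty_tL^2_x$ when $n=1$, and assumes $H^9$ bounds when $n=2$.

\begin{proof}
Let $s=5$ if $n=1$ and $s=7$ if $n=2$. Constants may now also depend on an upper bound for $M$.

\emph{Step 1: a change of unknown.} By \cite[Section 1.2]{DI}, the field $K=V-\frac\mu{3h}\nabla(h^3\nabla\cdot V)$ satisfies
\[
\partial_tK+(\curl K)V^\perp+\tfrac1\eps\nabla\zeta+\nabla\Big(K\cdot V-\tfrac12|V|^2-\tfrac\mu2h^2(\nabla\cdot V)^2\Big)=0.
\]
The curl term is absent when $n=1$. The inverse of $1-\frac\mu3\nabla\nabla\cdot{}$ is $\PP+\Lambda^{-2}\QQ$. We set $Z=(\PP+\Lambda^{-2}\QQ)K$, so that $V=Z+\eps Y$ with
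\[
Y=\tfrac\mu3(\PP+\Lambda^{-2}\QQ)\Big[\nabla\big((2\zeta+\eps\zeta^2)\nabla\cdot V\big)+h\,(\nabla\cdot V)\nabla\zeta\Big].
\]
The operator $\mu\Lambda^{-2}$ gains two derivatives uniformly in $\mu$. Hence $\|Y\|_{H^{s-1}}+\|\nabla\cdot Y\|_{H^{s-1}}\lesssim M^2$.

We now define $u$, $v$ and $w$ from $(\zeta,Z)$ instead of $(\zeta,V)$. Then $w=\PP K$ satisfies \eqref{w2} exactly. Substituting $V=Z+\eps Y$ in the equations for $\zeta$ and $K$ gives
\[
\partial_tu+\tfrac i\eps\omega u=\cN_1+\cN_2+\cN_3+\cN'+\eps G,
\]
where
\[
\cN'=-\tfrac\mu3\Lambda^{-2}\nabla\cdot\Big[2\nabla(\zeta\,\nabla\cdot v)+(\nabla\cdot v)\nabla\zeta\Big]+i\mu\,\omega\Big[\tfrac13(v+w)\cdot\nabla\nabla\cdot v+\tfrac12(\nabla\cdot v)^2\Big].
\]
The term $G$ collects the products of degree at least three. Since $\sqrt\mu\,\omega\le\sqrt3$, the quadratic terms are $O(M^2)$ and $G$ is $O(M^3)$ in $H^{s-2}$. Thus \eqref{A2} and \eqref{A5} hold at regularity $s-2$, with $u(0)$ in place of $u_0$.

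\emph{Step 2: upper bounds.} Recall that $\nabla\cdot v=\frac i2\omega(u-\bar u)$ and that $\sqrt\mu\,\omega$ is bounded. The terms of $\cN'$ without $w$ therefore have symbols of order $1$, and the term with $w$ has the form treated in Proposition \ref{p:three}(b). So \eqref{bil1} and Proposition \ref{p:three} apply to all quadratic terms. The other contributions to $E$ come from $\eps\cD G$, $\eps Y$ and $\eps Y(0)$. They are $O(\eps M^2)$ in $L^\infty_tH^2$, and $\eps$ is at most each of the claimed rates.

For the rotational part we use Proposition \ref{p:rot}, with
\[
X=\int_0^t(\QQ V+\eps\PP Y)\,ds.
\]
Identity \eqref{divX} still holds and $\|\curl X\|_{H^4}\lesssim\eps M^2$. Both $\PP V-w$ and $w(0)-\tilde V(0)$ are $O(\eps M^2)$ in $L^2$. The bound $\eps\ell^{1/2}$ follows.

\emph{Step 3: lower bounds.} The existence theorems of \cite{Isr} for $n=1$ and \cite[Theorem 1]{DI} for $n=2$ give a time and a bound that are uniform in $\eps,\mu$, for small data in $H^{s+1}$. As \eqref{GN} has the same scaling property as \eqref{B}, Lemma \ref{l:exist} holds with the present values of $s$.

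We use the same data as before, and include $\cN'$ in $e_2$. In each application of Lemma \ref{l:packet}, $\cN'$ adds to $im$ a real symbol of size $O((|\xi|+|\eta|)^3)$. This is $O(\nu^2)$ times the previous value of $im$, so the lower bounds on $\cI e_2$ are unchanged. The only new error in the comparison of $E$ with $\gamma^2\cI e_2$ comes from $\eps Y$ and $\eps Y(0)$, and it is $O(\gamma^2\eps)$.

When $n=1$ this error is negligible for small $\eps$, because $\delta^{1/2+\beta}\ge\eps^{2/3}$. When $n=2$ it is negligible if $\rho_r/\eps$ exceeds a large constant. Otherwise we use the current without waves, for which $\cN'$ does not contribute to $e_2$. In that example $Y(0)=0$ and $\|\zeta\|_{H^5}\lesssim\gamma^2$. Hence $\|Y\|_{H^2}\lesssim\gamma^3$, and \eqref{picard} holds as it stands.

Finally, by Step 2, the bounds on $X-\gamma X^L$ in Subsection \ref{ss:proof3} remain valid, and \eqref{rotmain} holds for $\PP V-\tilde V$ with an additional error $O(\gamma^2\eps)$. This is negligible compared with $\gamma^2\eps\ell^{1/2}$ for small $\eps$.
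\end{proof}

\appendix

\section{Bilinear estimates}\label{s:bil}

In this appendix $a=|\xi|\ge b=|\eta|>0$ and $c=|\xi+\eta|$. We denote by $\theta\in[0,\frac\pi2]$ the angle between the lines $\R\xi$ and $\R\eta$, so that $\theta=0$ if $n=1$. We set
\[
k(\xi,\eta)=a_*\min\Big(1,\frac\eps{b_*(\mu a_*^2+\theta^2)}\Big),\qquad I(a)=\int_{|\eta|\le a}k(\xi,\eta)^2\jap\eta^{-4}\,d\eta.
\]

\begin{lemma}\label{l:res}
For any choice of signs, $\Phi=\omega(c)\pm\omega(a)\pm\omega(b)$ satisfies
\[
|\Phi|\gtrsim\frac ca\,b_*\,(\mu a_*^2+\theta^2).
\]
Consequently $c\min(1,\eps/|\Phi|)\lesssim\jap a\,k(\xi,\eta)$.
\end{lemma}

\begin{proof}
Let $x\le y\le z$ be the numbers $a,b,c$ in increasing order. Then
\[
z\le x+y,\qquad\frac a2\le y\le z\le2a,\qquad\frac{bc}{2a}\le x\le b.
\]
As $\omega$ is increasing and concave with $\omega(0)=0$, we have $|\Phi|\ge\Phi_0:=\omega(x)+\omega(y)-\omega(z)\ge0$. By concavity,
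\[
\Phi_0\ge\omega(x)-x\omega'(y)\ge\omega(x)\big(1-\Lambda(y)^{-2}\big)\gtrsim\frac ca\,b_*\min(1,\mu a^2).
\]
This proves the claim when $\mu a^2\ge1$. When $\mu a^2\le1$, it remains to obtain the term $\theta^2$. In that case $\Phi_0\ge(x+y-z)/\Lambda(z)\gtrsim x+y-z$. Heron's formula gives
\[
4a^2b^2\sin^2\theta=(x+y-z)(x+y+z)(x+z-y)(y+z-x)\le48\,a^2x\,(x+y-z).
\]
Therefore $x+y-z\gtrsim b\,\theta^2\gtrsim\frac ca\,b_*\theta^2$. The last assertion follows from $c\le2a\le2\jap aa_*$.
\end{proof}

\begin{lemma}\label{l:I}
If $n=1$, then $I(a)\lesssim\delta$. If $n=2$, then $I(a)\lesssim\eps^{1/2}\delta^{7/6}\varrho(a)^{-2}$, with $\varrho$ as in \eqref{weight}.
\end{lemma}

\begin{proof}
The kernel $k$ is nonincreasing in $b$ and constant for $b\ge1$. Thus $I(a)\lesssim I(a_*)$, and we may assume that $a\le1$. If $n=1$, then $I(a)\lesssim1$ and
\[
I(a)\lesssim a^2\int_0^\infty\min\Big(1,\frac\eps{\mu a^2b}\Big)^2db=\frac{2\eps}\mu.
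\]
Let $n=2$. If $a\le\delta^{1/3}$, we drop the term $\mu a^2$ and find
\[
I(a)\lesssim a^2\int_0^a\Big(\frac\eps b\Big)^{\frac12}b\,db\lesssim\eps^{\frac12}a^{\frac72}\le\eps^{\frac12}\delta^{\frac76}.
\]
If $\delta^{1/3}<a\le1$, then $\delta=\eps/\mu$. Using $\min(1,y)^2\le y^{11/6}$, we get
\[
I(a)\lesssim a^2\eps^{\frac{11}6}\int_0^ab^{-\frac56}\,db\int_0^\infty\frac{d\theta}{(\mu a^2+\theta^2)^{\frac{11}6}}\lesssim\eps^{\frac{11}6}\mu^{-\frac43}a^{-\frac12}=\eps^{\frac12}\delta^{\frac76}\varrho(a)^{-2}.\qedhere
\]
\end{proof}

The next proposition shows that the gain from the resonance function multiplies the gain from any Strichartz estimate, including endpoint estimates.

\begin{proposition}\label{p:bil}
Let $\lambda$ be a positive nondecreasing function with $\lambda(2a)\lesssim\lambda(a)$, such that
\[
\|S(t)f\|_{L^q_tL^r_x}\lesssim\|\lambda(|D|)f\|_{L^2}.
\]
Let $m$ be of order $j\in\{0,1\}$, let $s\ge2$, and let $e=\cD B_m(u_1^\pm,u_2^\pm)$ with any signs. Then
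\[
\|e\|_{L^q_tL^r_x}\lesssim\sup_{a>0}\Big(\lambda(a)\jap a^{1+j-s}I(a)^{\frac12}\Big)\|u_1\|_{\cA^s}\|u_2\|_{\cA^s}.
\]
If $n=2$, we also have $\|e\|_{L^\infty_{t,x}}\lesssim\eps^{1/2}\|u_1\|_{\cA^4}\|u_2\|_{\cA^4}$.
\end{proposition}

\begin{proof}
By symmetry we may assume that $m$ is supported in $\{|\eta|\le|\xi|\}$. By superposition it suffices to treat two free waves, truncated to $t\ge\tau$. By time translation we may take $\tau=0$. So let $e=\cD B_m(S(\sigma_1t)f,S(\sigma_2t)g)$ with $\sigma_1,\sigma_2=\pm1$, and let $\Phi=\omega(\xi+\eta)-\sigma_1\omega(\xi)-\sigma_2\omega(\eta)$. Then $e=(2\pi)^{-n}\int\hat g(\eta)J_\eta\,d\eta$, where
\[
J_\eta(t,x)=\int e^{ix\cdot(\xi+\eta)-\frac{it}\eps\omega(\xi+\eta)}\Big(\int_0^te^{\frac{it'}\eps\Phi}dt'\Big)m(\xi,\eta)\hat f(\xi)\,d\xi.
\]

Fix $\eta$ and split the integral in $\xi$. The part where $|\Phi|\le\eps$ is bounded pointwise by $\int_0^T|S(t)f_{t'}|\,dt'$, where $|\hat f_{t'}(\xi+\eta)|\lesssim\one_{|\Phi|\le\eps}|m\hat f(\xi)|$. Where $|\Phi|>\eps$, the time integral equals $\frac\eps{i\Phi}(e^{it\Phi/\eps}-1)$. This part is therefore bounded by a constant times $|S(\sigma_1t)f_1|+|S(t)f_2|$, where
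\[
\hat f_1(\xi)=\hat f_2(\xi+\eta)=\one_{|\Phi|>\eps}\frac\eps\Phi\,m\,\hat f(\xi).
\]
The hypothesis also holds for $S(-t)$, by conjugation, and $\lambda(c)\lesssim\lambda(a)$. With Lemma \ref{l:res} we obtain
\[
\|J_\eta\|_{L^q_tL^r_x}\lesssim\big\|\one_{a\ge b}\,\lambda(a)\jap a^{1+j}k(\xi,\eta)\hat f(\xi)\big\|_{L^2_\xi}.
\]
The inequalities of Minkowski and Cauchy--Schwarz in $\eta$ then give
\[
\|e\|_{L^q_tL^r_x}\lesssim\|g\|_{H^2}\Big(\int\lambda(a)^2\jap a^{2+2j}I(a)\,|\hat f(\xi)|^2\,d\xi\Big)^{\frac12},
\]
which is the first claim.

For the second, the formula for $e$ and Lemma \ref{l:res} give $|e|\lesssim\iint\jap a^2k\,|\hat f(\xi)||\hat g(\eta)|\,d\xi d\eta$. For fixed $a$ and $b$, the kernel $k$ depends only on the difference of the polar angles, and $\int k\,d\theta\lesssim(\eps/b_*)^{1/2}$. By Young's inequality on the circle,
\[
|e|\lesssim\eps^{\frac12}\int_0^\infty\jap a^2\|\hat f(a\,\cdot)\|_{L^2(\mathbb S^1)}\,a\,da\int_0^\infty b_*^{-\frac12}\|\hat g(b\,\cdot)\|_{L^2(\mathbb S^1)}\,b\,db.
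\]
The Cauchy--Schwarz inequality bounds this by a constant times $\eps^{1/2}\|f\|_{H^4}\|g\|_{H^2}$.
\end{proof}

\section{Dispersive estimates}\label{s:disp}

Here $n=2$. The kernel bound below is a standard stationary phase computation for radial phases; compare \cite{GPW} and \cite[Appendix C]{Mel}.

\begin{proof}[Proof of \eqref{str2}]
Let $N\in2^{\mathbb Z}$, let $\varphi$ be a smooth real function supported in $[\frac12,2]$, and let $P_N=\varphi(|D|/N)$. Set
\[
A_N=\frac N{\eps\Lambda(N)^3},\qquad B_N=\frac{\mu N^3}{\eps\Lambda(N)^5}\le3A_N.
\]
The kernel of $P_N^2S(t)$ is $\frac1{2\pi}\int e^{-it\omega(y)/\eps}J_0(y|x|)\varphi(y/N)^2y\,dy$. We claim that it is bounded by a constant times
\[
k_N(t)=N^2\jap{A_Nt}^{-\frac12}\jap{B_Nt}^{-\frac12}.
\]
Write the Bessel function as $J_0(z)=\sum_\pm e^{\pm iz}h_\pm(z)$, with $|h_\pm(z)|+|zh_\pm'(z)|\lesssim\jap z^{-1/2}$. The phases $\pm y|x|-t\omega(y)/\eps$ have monotone derivatives. If $N|x|\ll A_N|t|$, these derivatives have size $A_N|t|/N$, and van der Corput's lemma \cite[Chapter VIII]{Ste} gives the bound $N^2\jap{A_Nt}^{-1}\lesssim k_N(t)$. Otherwise the amplitude and its total variation are $O(N\jap{A_Nt}^{-1/2})$, and the second derivative has size $B_N|t|/N^2$. The second order version of the lemma then proves the claim.

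By the $TT^*$ argument and Young's inequality in time, $\|P_NS(t)f\|_{L^2_tL^\infty_x}^2\lesssim L_N\|f\|_{L^2}^2$, where
\[
L_N=\|k_N\|_{L^1(-T,T)}\lesssim\eps^{\frac12}N^{\frac32}\Lambda(N)^{\frac32}\min\big(1,B_N^{-\frac5{12}}\big).
\]
Let $N_0=\delta^{1/3}$. If $N_0<N\le1$, then $B_N\gtrsim(N/N_0)^3$. If $N>1$, then $\min(1,B_N^{-1})\lesssim\delta N^2$. It follows that
\[
\frac{L_N}{(\eps\delta)^{\frac12}\varrho(N)^2\jap N^4}\lesssim
\begin{cases}
(N/N_0)^{\frac32}&\text{if }N\le N_0,\\
(N/N_0)^{-\frac14}&\text{if }N_0<N\le1,\\
N^{-\frac16}&\text{if }N>1.
\end{cases}
\]
The square roots of these quantities have a bounded sum over dyadic $N$. Summing a Littlewood--Paley decomposition of $f$ gives \eqref{str2}.
\end{proof}

\begin{proof}[Proof of \eqref{kato}]
Let $F_y(x)=\int_{\mathbb S^1}e^{iyx\cdot e}\hat f(ye)\,de$. The Stein--Tomas theorem \cite[Chapter IX]{Ste} and scaling give
\[
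\|F_y\|_{L^6(\R^2)}\lesssim y^{-\frac13}\|\hat f(y\,\cdot)\|_{L^2(\mathbb S^1)}.
\]
We have $S(t)f=\frac1{2\pi}\int_0^\infty e^{-it\omega(y)/\eps}F_y\,y\,dy$. By Plancherel's theorem in time and Minkowski's inequality,
\[
\|S(t)f\|_{L^6_xL^2_t}^2\lesssim\eps\int_0^\infty\|F_y\|_{L^6}^2\frac{y^2}{\omega'(y)}\,dy\lesssim\eps\int|\xi|^{\frac13}\Lambda(\xi)^3|\hat f(\xi)|^2\,d\xi\lesssim\eps\|f\|_{H^{5/3}}^2.
\]
We interpolate with $\|S(t)f\|_{L^2_xL^2_t}=T^{1/2}\|f\|_{L^2}$. For $\vartheta\in[0,1]$ and $\frac1p=\frac12-\frac\vartheta3$ this gives
\[
\|S(t)f\|_{L^p_xL^2_t}\lesssim\eps^{\frac\vartheta2}\|f\|_{H^{5\vartheta/3}}.
\]
The two estimates in \eqref{kato} are the cases $\vartheta=\frac35$ and $\vartheta=\frac9{10}$.
\end{proof}

\end{document}
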